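\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Type-0 singularities in higher dimension -- Collision of triple edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The mean curvature flow of a cluster moves finitely many $n$--dimensional sheets in $\R^{n+k}$ which meet in threes, at $120$ degrees, along their edges. When two edges approach each other, the sheet between them becomes thin and the known estimates degenerate. We prove a curvature estimate which is independent of the width of this sheet, in every dimension and codimension. As a consequence, if a compact cluster is $C^1$--close at some scale to planes, triods and double triods, its curvature is controlled for a time depending only on that scale, up to and including a possible collision of two edges. For every $n\geq2$ we then exhibit an open set of compact clusters in $\R^{n+1}$ whose first singularity is such a collision. Singularities of this kind, called ``Type-0'', had been established for networks in the plane.
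\end{abstract}

\section{Introduction}

In the classical model of grain growth, the interfaces between the grains of a material move by mean curvature and meet in threes with equal angles. Besides the singularities of a smooth surface, this evolution has singularities of a topological nature, in which the pattern of the junctions changes. The simplest one is the collision of two triple junctions.

\medskip

For networks of curves in the plane this event is well understood. Short time existence goes back to Bronsard and Reitich~\cite{BR}, and the theory is surveyed in~\cite{MNPS}. Mantegazza, Novaga and Pluda~\cite{MNP} proved that the curvature stays bounded when a single curve vanishes and the blow--up is a cross, and they gave an example where this happens. Following Ilmanen, they call such a singularity \emph{Type-0}. The flow can be restarted afterwards~\cite{INS}.

Much less is known for surfaces, or for networks in space. Weak solutions exist for all times~\cite{Br,KT}. Smooth solutions with triple edges exist for a short time, by the works of Freire~\cite{Fr}, Depner, Garcke and Kohsaka~\cite{DGK}, Schulze and White~\cite{SW} and, for networks, G\"o\ss wein, Menzel and Pluda~\cite{GMP}. There are also local regularity theorems near \emph{one} triple edge~\cite{SW,ST}. These results apply only at scales smaller than the distance between the edges, so they give no information at a collision. The analysis of singularities in higher dimension and codimension is recorded as an open problem in the introduction of~\cite{MNPS}.

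\medskip

In this paper we answer the first question in that direction: Type-0 singularities exist in every dimension, and they are stable. The basic object is a \emph{double triod}, made of a middle sheet bounded by two edges and of four outer sheets (Figure~\ref{fig}). Its \emph{tilt} measures the $C^1$--distance from a flat double triod, and involves no lower bound on the width of the middle sheet. Precise definitions are in Section~\ref{prelim}. We denote by $A$ the second fundamental form, by $K_r$ a box of radius $r$ in $\R^n$, and by $C$ constants depending only on $n$ and $k$.

\begin{thm}\label{local}
There is $\theta_1=\theta_1(n,k)>0$ with the following property. If a double triod in $\R^{n+k}$ moves by mean curvature over $K_r\times(-r^2,0)$ with tilt at most $\theta\leq\theta_1$, then
\[
|A|\leq C\theta/r\qquad\text{over }K_{r/2}\times(-r^2/4,0)\,.
\]
\end{thm}

For compact clusters it is enough to control the tilt at the initial time. We call a cluster \emph{$(\eps,r)$--flat} if around each point, at a scale at least $r$, it is a single sheet, a triod or a double triod with tilt at most $\eps$.

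\begin{thm}\label{global}
There are $\eps_0,c_0>0$, depending only on $n$ and $k$, with the following property. Let $\Sigma_t$, $t\in[0,T)$, be a smooth flow of compact regular clusters in $\R^{n+k}$, with $\Sigma_0$ $(\eps,r)$--flat and $\eps\leq\eps_0$. Then
\[
|A|\leq C\eps/\sqrt t\qquad\text{for }0<t<\min\{T,c_0r^2\}\,.
\]
If $T\leq c_0r^2$, then $\Sigma_t$ has a limit as $t\to T$. Either the limit is a regular cluster and the convergence is smooth, or two edges touch. At every point of contact the edges are tangent, and the tangent cone is the product of $\R^{n-1}$ with four halflines, forming two angles of $120$ degrees with opposite bisectors.
\end{thm}

In particular, if the curvature blows up at time $T$, then no $\Sigma_t$ is $(\eps_0,\sqrt{(T-t)/c_0})$--flat. The approach of two edges alone does not create curvature. The second alternative in the theorem really occurs.

\begin{thm}\label{example}
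For every $n\geq2$ there is a compact regular cluster of hypersurfaces in $\R^{n+1}$ with the following property. Every maximal flow starting from a regular cluster sufficiently close to it in $C^1$ has a finite maximal time $T$, and its curvature is bounded on $[T/2,T)$. At time $T$ two of its edges touch, without coinciding.
\end{thm}

We describe the proof. The guiding idea comes from~\cite{MNP}: at a junction, the data on one curve are determined by those on the other two. Integral estimates can therefore be carried out on the five curves together, with constants that do not see the short one. The estimates of~\cite{MNP} rely on one--dimensional interpolation inequalities and on an identity for the curvatures at a junction, and we need a different implementation. In Lemma~\ref{equations} we use the junction conditions to glue the five sheets into one function, which solves approximately a parabolic system in divergence form. The middle sheet is just a layer in which the coefficients take a different value. What is left of the outer sheets solves a Neumann and a Dirichlet problem at each edge separately.

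Layered systems have gradient estimates independent of the thickness of the layers, as shown by Chipot, Kinderlehrer and Vergara Caffarelli~\cite{CKV}. Li and Vogelius~\cite{LV} and Li and Nirenberg~\cite{LN} extended this to composite materials, using that two close interfaces which do not cross are almost parallel (see~\cite{DX} for parabolic systems). We borrow both ideas, together with the dyadic comparison in Wang's proof of the Schauder estimates~\cite{Wa}. Here the interfaces are unknown, and their regularity is part of what has to be proved. The gain is in Proposition~\ref{improve}: a curvature bound $\delta$ improves to $C(\theta+\delta^{5/4})$. Theorem~\ref{local} follows by a point selection as in~\cite{Wh}, and Theorem~\ref{global} by a continuity argument.

\medskip

Our hypotheses are in $C^1$. We do not claim that the convergence of the blow--ups to a cross in the sense of measures is sufficient when $n\geq2$. We also do not treat quadruple points, or the continuation of the flow after the collision.

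\section{Preliminaries}\label{prelim}

\subsection{Notation}

Points of $\R^{n+k}$ are written $(X,y)$, with $X=(x,z)\in\R\times\R^{n-1}$ and $y\in\R^k$. When $n=1$ the variable $z$ is absent. We let $e$ be the unit vector of the $x$--axis and $D$ the gradient in $X$. We set
\[
K_r=\{|x|<r,\ |z|<r\}\,,\qquad Q_r=K_r\times(-r^2,0]\,,\qquad
\|v\|_r=\Bigl(\frac1{|Q_r|}\int_{Q_r}|v|^2\Bigr)^{1/2}.
\]

\begin{defn}
A \emph{regular cluster} is a set which, near each of its points, is either a smooth $n$--dimensional submanifold, or the union of three smooth submanifolds (\emph{sheets}) with a common boundary (\emph{edge}), along which their unit conormals add up to zero. A \emph{smooth flow} is a family of regular clusters, smooth in space and time up to the edges, in which the normal velocity of every sheet is its mean curvature vector.
\end{defn}

A sheet which is the graph of $u(X,t)\in\R^k$ satisfies
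\begin{equation}\label{graph}
u_t=a^{\alpha\beta}(Du)\,u_{\alpha\beta}\,,\qquad (a^{\alpha\beta})=(I+Du^{T}Du)^{-1}.
\end{equation}
All our graphs have bounded gradient, so $|D^2u|$ is comparable to $|A|$, and $|u_t|\leq C|A|$. If $u$ solves~\eqref{graph} in $Q_\rho$, with $\rho\leq1$ and $|Du|+|D^2u|\leq C$, then for every constant matrix $P$
\begin{equation}\label{interior}
|D^2u(0,0)|\leq C\rho^{-1}\|Du-P\|_\rho\,.
\end{equation}
Indeed, $Du-P$ solves a linear system with H\"older continuous principal part $a^{\alpha\beta}\partial_{\alpha\beta}$ and bounded first order terms, to which the interior $L^p$ estimates apply~\cite{LSU}.

\subsection{Double triods}

\begin{defn}
A \emph{double triod} over $K_r$ is given by smooth functions $b_1<b_2$ of $z$, where we also allow $b_1\equiv-\infty$ and $b_2\equiv+\infty$, and by continuous maps $u_\pm:K_r\to\R^k$. We require that $u_\pm$ are smooth up to the boundary in each of the regions
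\[
\Omega_1=\{x<b_1(z)\}\,,\qquad S=\{b_1(z)<x<b_2(z)\}\,,\qquad\Omega_2=\{x>b_2(z)\}\,,
\]
that $u_+=u_-$ in $S$, and that the five graphs meet at $120$ degrees over $\Gamma_j=\{x=b_j(z)\}$. We put
\[
F=\frac{u_++u_-}2\,,\qquad G=\frac{u_+-u_-}2\,,\qquad\sigma_1=-1\,,\quad\sigma_2=1\,.
\]
The double triod has \emph{tilt at most $\theta$} if there are unit vectors $\omega_1,\omega_2\in\R^k$ such that the function
\[
\vartheta=|DF|\ \text{ in }S\,,\qquad\vartheta=|DF|+|DG-\sqrt3\,\sigma_j\,\omega_j\otimes e|\ \text{ in }\Omega_j
\]
is at most $\theta$. Along a flow, $u_\pm$ and $b_j$ depend smoothly on $t$, while $\omega_1$ and $\omega_2$ are fixed.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (-0.4,0)--(0.4,0);
\draw[thick] (0.4,0) to[out=60,in=-125] (1.3,1.4) node[right]{$u_+$};
\draw[thick] (0.4,0) to[out=-60,in=115] (1.15,-1.4) node[right]{$u_-$};
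\draw[thick] (-0.4,0) to[out=120,in=-65] (-1.15,1.4) node[left]{$u_+$};
\draw[thick] (-0.4,0) to[out=-120,in=55] (-1.3,-1.4) node[left]{$u_-$};
\draw[->] (-2.5,-1.9)--(2.5,-1.9) node[right]{$x$};
\draw[dotted] (-0.4,0)--(-0.4,-1.9) node[below]{$b_1$};
\draw[dotted] (0.4,0)--(0.4,-1.9) node[below]{$b_2$};
\end{tikzpicture}
\caption{A section $z=\mathrm{const}$ of a double triod.}\label{fig}
\end{figure}

A triod and a single sheet are the cases in which one or both of the $b_j$ are infinite. We regard $|A|$ as a function of $(X,t)$ by taking the maximum over the sheets above $X$. On $\Gamma_j$, the symbols $\vartheta$, $|DF|$ and $|A|$ denote the larger of the two one--sided values. Throughout, $\theta_0$ is a small constant depending only on $n$ and $k$.

\begin{defn}
A \emph{chart} of radius $r$ and tilt $\eps$ for a cluster $\Sigma$ is a system of orthonormal coordinates in which $\Sigma\cap(K_r\times\{|y|<4r\})$ is a double triod with tilt at most $\eps$, with $|u_\pm|\leq3r$, and with $|b_j|\leq r/2$ whenever $b_j$ is finite. The part of this double triod over $K_{r/4}$ is the \emph{core} of the chart. A compact regular cluster is \emph{$(\eps,r)$--flat} if it is covered by the cores of charts of tilt $\eps$ and radius at least $r$.
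\end{defn}

\begin{lem}\label{stable}
Consider a double triod over $K_r$ with tilt at most $\theta\leq\theta_0$, whose finite edges satisfy $|b_j|\leq r/2$. Deform it through regular clusters, moving each point by at most $\theta r$ and each tangent plane by an angle at most $\theta$. Then over $K_{3r/4}$ the result is a double triod with tilt at most $C\theta$, for the same $\omega_j$, and its finite edges satisfy $|b_j|<3r/5$.
\end{lem}

\begin{proof}
The tangent space of an edge is the intersection of those of its sheets, so it remains $C\theta$--close to the $z$--space. Hence the slices $\{z=\mathrm{const}\}$ with $|z|<3r/4$ stay transversal to sheets and edges, and the networks they cut out in $\{|x|\leq4r/5\}$ change by an isotopy. Each arc of such a network has tangent $C\theta$--close to a fixed direction with nonzero $x$--component. It is therefore a graph over an interval of the $x$--axis, and these intervals keep their order. The bound on the tilt follows from the one on the tangent planes.
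\end{proof}

\subsection{Short time existence and regularity at one edge}

The following known facts are used only for the smooth convergence in Theorem~\ref{global} and for Theorem~\ref{example}.

\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] Every compact regular cluster is the limit in $C^1$, as $t\to0$, of a smooth flow defined for small $t>0$~\cite{SW}.
\item[(ii)] A smooth flow which is weakly close to a static union of three unit density half--planes is smoothly close to it~\cite{SW}. In particular, if a smooth flow of compact clusters has bounded curvature and converges in $C^1$, as $t\to T$, to an embedded cluster with disjoint triple edges, then it converges smoothly.
\item[(iii)] A regular cluster of three compact hypersurfaces with a common boundary, along which the mean curvatures (for normals adding up to zero) add up to zero, has a flow of class $C^{2+\alpha,1+\alpha/2}$ up to the initial time~\cite{DGK}. In particular, a flow of such clusters which converges smoothly to a regular cluster can be continued.
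\end{enumerate}
\end{thm}

\section{Estimates independent of the width}

\subsection{Relations at the edges}

We set $B_j=I-\frac34\,\omega_j\otimes\omega_j$, a symmetric matrix with eigenvalues in $\{1/4,1\}$. The superscripts ``in'' and ``out'' denote the limits on $\Gamma_j$ from $S$ and from $\Omega_j$.

\begin{lem}\label{junction}
Along a flow of double triods with tilt at most $\theta_0$, at every point of $\Gamma_j$ we have
\begin{gather}
C^{-1}|DF^{\rm in}|\leq|DF^{\rm out}|\leq C|DF^{\rm in}|\,,\label{compar}\\
|B_jF_x^{\rm out}-F_x^{\rm in}|\leq C\vartheta|DF|\,,\label{transm}\\
\bigl||G_x|-\sqrt3\,\bigr|\leq C(|DF|^2+|Db_j|^2)\,,\qquad|\sigma_j\,\omega_j\cdot G_x-\sqrt3\,|\leq C\vartheta^2,\label{neumann}\\
|Db_j|\leq C\vartheta\,,\qquad|D^2b_j|+|\partial_tb_j|\leq C|A|\,.\label{edge}
\end{gather}
\end{lem}

\begin{proof}
Differentiating $G(b_j(z,t),z,t)=0$ and using $|G_x|\geq1$ we get~\eqref{edge}.

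Let $m\in\R^n$ be the unit normal to $\Gamma_j$ pointing into $\Omega_j$, so that $m=\sigma_je+O(|Db_j|)$. Put $P=DF^{\rm in}$, $p=DF^{\rm out}m$ and $q=DG\,m$. As the three sheets share the edge, $DF^{\rm out}=P$ on $m^\perp$ and $DG=q\otimes m$. In particular $q=\sqrt3\,\omega_j+O(\vartheta)$.

The tangent space of the edge is $\{(\zeta,P\zeta):\zeta\perp m\}$. Consider a sheet with slope $\xi\in\R^k$ in the direction $m$. The projection of $(m,\xi)$ on this space is $(\zeta,P\zeta)$ with $|\zeta|\leq C|P|$. Hence the components along $m$ and along $\R^k$ of its unit conormal, oriented like $m$, are $(1,\xi)/\sqrt{1+|\xi|^2}+O(|P|^2)$. The three slopes are $Pm$ and $p\pm q$, so the angle condition gives
\[
\sum_\pm\frac1{\sqrt{1+|p\pm q|^2}}=1+O(|P|^2)\,,\qquad
\sum_\pm\frac{p\pm q}{\sqrt{1+|p\pm q|^2}}=Pm+O(|P|^2)\,.
\]
The first sum is even in $p$, whence $|q|=\sqrt3+O(|p|^2+|P|^2)$. Since $G_x=(m\cdot e)\,q$, this proves~\eqref{neumann}. The second sum is odd in $p$ and equals
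\[
\frac2{\sqrt{1+|q|^2}}\Bigl(I-\frac{q\otimes q}{1+|q|^2}\Bigr)p+O(|p|^3)=B_jp+O(\vartheta|p|)\,.
\]
Thus $|B_jp-Pm|\leq C\vartheta(|p|+|P|)$, which gives~\eqref{compar} and~\eqref{transm}.
\end{proof}

We say that an operator is \emph{layered} if it has the form
\[
\cL v=M(x)v_t-\partial_x\bigl(B(x)v_x\bigr)-M(x)\Delta_zv\,,
\]
where $M$ and $B$ are measurable symmetric $k\times k$ matrices with $\frac14I\leq M,B\leq4I$.

Consider a flow of double triods defined near $(X,t)=(0,0)$, whose finite edges lie over the box. We freeze the edges at $b_j^0=b_j(0,0)$ and set
\begin{equation}\label{frozen}
(M,B)=(4B_1,B_1)\ \text{ if }x<b_1^0\,,\qquad(I,I)\ \text{ if }b_1^0<x<b_2^0\,,\qquad(4B_2,B_2)\ \text{ if }x>b_2^0\,.
\end{equation}
Let $Z$ be the set of $(X,t)$ such that $x$ lies between $b_j^0$ and $b_j(z,t)$ for some $j$. For a function $g$ and $X\in\Omega_j$ we write $g^*(X,t)=g(b_j(z,t),z,t)$, and we put $g^*=0$ in $S$. Finally, when $b_j$ is finite, we define
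\[
w_j(s,z,t)=W_j\bigl(b_j(z,t)+\sigma_js,z,t\bigr)\ \text{ for }s\geq0\,,\qquad W_j=G-\sqrt3\,\sigma_j(x-b_j^0)\,\omega_j\,.
\]
We extend to $s<0$ the component of $w_j$ along $\omega_j$ as an even function, and the orthogonal components as odd functions. The extension is continuous, because
\begin{equation}\label{trace}
w_j(0,z,t)=-\sqrt3\,\sigma_j\bigl(b_j(z,t)-b_j^0\bigr)\,\omega_j\,.
\end{equation}

\begin{lem}\label{equations}
Suppose that the tilt is at most $\theta_0$. With the coefficients~\eqref{frozen}, $F$ is a weak solution of $\cL F=\dv E+f$, where
\begin{equation}\label{errF}
|E|\leq C\one_Z|DF|+C(\vartheta|DF|)^*,\qquad|f|\leq C(\vartheta+\one_Z)|A|\,.
\end{equation}
Each $w=w_j$ is a weak solution of $w_t-\frac14w_{ss}-\Delta_zw=\dv E'+f'$, where
\begin{equation}\label{errw}
|E'|\leq C(\vartheta^*)^2,\qquad|f'|\leq C(\vartheta+\vartheta^*)(|A|+|A|^*)\,,
\end{equation}
the right--hand sides being evaluated at $(b_j+\sigma_j|s|,z,t)$. Moreover, for $s>0$ and up to the sign $\sigma_j$ in the first derivative,
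\begin{equation}\label{derw}
|Dw-DW_j|\leq C\vartheta^*|DW_j|\,,\qquad|w_t|+|D^2w|\leq C(|A|+|A|^*)\,.
\end{equation}
\end{lem}

\begin{proof}
In $\Omega_j$ the matrices $a^{\alpha\beta}(Du_\pm)$ differ by $O(\vartheta)$ from $\mathrm{diag}(\frac14,1,\dots,1)$. Hence both $v=F$ and $v=W_j$ satisfy
\begin{equation}\label{outer}
v_t-\tfrac14v_{xx}-\Delta_zv=O(\vartheta|A|)\qquad\text{in }\Omega_j\,,
\end{equation}
while $F_t-\Delta F=O(\vartheta|A|)$ in $S$. Define $\widetilde M$ and $\widetilde B$ as in~\eqref{frozen}, but with $b_j(z,t)$ in place of $b_j^0$. Away from the edges,
\[
\widetilde MF_t-\widetilde BF_{xx}-\widetilde M\Delta_zF=O(\vartheta|A|)\,.
\]
As $F$ is continuous, $F_t$ and $DF$ have no singular part. The divergence of $(\widetilde BF_x,\widetilde MD_zF)$ has the singular part $J_j\,dz\,dt$ on $\Gamma_j$, where $J_j(z,t)$ is the jump of $\widetilde BF_x-\widetilde MD_zF\cdot Db_j$. By~\eqref{transm} and~\eqref{edge}, $|J_j|\leq C\vartheta|DF|$. This singular part equals $\partial_x(\sigma_jJ_j\one_{\Omega_j})$, and we put it in $\dv E$. The differences $\widetilde M-M$ and $\widetilde B-B$ are bounded and supported in $Z$. Moving them to the right--hand side we get~\eqref{errF}.

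The chain rule, \eqref{edge} and $|DW_j|\leq\vartheta$ give~\eqref{derw}. They also transform~\eqref{outer} into the equation for $w$ in $\{s\neq0\}$, with the error $f'$. The odd components of $w$ are $C^1$ across $s=0$. The $s$--derivative of the even component jumps by $O((\vartheta^*)^2)$, by~\eqref{neumann}, and as before we write this jump as $\dv E'$.
\end{proof}

\subsection{Two estimates for layered operators}

The constants below do not depend on the layers. We call \emph{$\cL$--affine} the functions $\ell$ with $D\ell=(B(x)^{-1}q,P)$, for a constant vector $q$ and a constant matrix $P$. They form a vector space.

\begin{lem}\label{decay}
Let $\cL$ be layered and let $v$ be a Lipschitz solution of $\cL v=\dv E+f$ in $Q_1$. Assume that
\[
\|E\|_\rho+\rho\|f\|_\rho\leq N\rho^{5/4}\qquad\text{for all }\rho\leq1\,.
\]
Then for every $\rho\leq1$ there is an $\cL$--affine function $\ell$ such that $\|Dv-D\ell\|_\rho\leq C\rho\,(\|Dv\|_1+N)$.
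\end{lem}

\begin{proof}
Let first $\cL h=0$ in $Q_1$. Testing with $\chi^2h_t$, for a cut--off function $\chi$, we get $\|h_t\|_{9/10}\leq C\|Dh\|_1$. Here we use that the coefficients are symmetric and independent of time. The derivatives of $h$ in $z$ and $t$ solve the same system, so the Caccioppoli inequality can be iterated. Thus $Dh$, $h_t$ and all their $(z,t)$--derivatives are bounded in $L^2(Q_{3/4})$ by $C\|Dh\|_1$. These steps are justified as usual by difference quotients and time averages.

The field $V=(Bh_x,D_zh)$ satisfies $\partial_xV=\bigl(M(h_t-\Delta_zh),D_zh_x\bigr)$. Hence $V$, $h_t$ and all their $(z,t)$--derivatives have one $x$--derivative in $L^2$. By the Sobolev embedding, in $x$ and in $(z,t)$ separately, they are all bounded in $Q_{1/2}$. Then $\partial_xV$ is bounded too, and $V$ is Lipschitz in $Q_{1/2}$ with constant $C\|Dh\|_1$. We take $(q,P)=V(0,0)$ and rescale. This shows that for every solution of $\cL h=0$ in $Q_r$ and every $\rho\leq r$ there is an $\cL$--affine $\ell$ with
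\begin{equation}\label{homog}
\|Dh-D\ell\|_\rho\leq C(\rho/r)\|Dh\|_r
\end{equation}
(for $\rho\geq r/2$ take $\ell=0$).

Now put $\rho_i=2^{-i}$ and let $h_i$ solve $\cL h_i=0$ in $Q_{\rho_i}$, with $h_i=v$ on the parabolic boundary. Testing the equation of $v-h_i$ with $v-h_i$ and using the Poincar\'e inequality, we obtain $\|D(v-h_i)\|_{\rho_i}\leq CN\rho_i^{5/4}$. Consequently $\|D(h_{i+1}-h_i)\|_{\rho_{i+1}}\leq CN\rho_i^{5/4}$. It is enough to consider $\rho=\rho_l$. We write
\[
v=(v-h_l)+h_0+\sum_{i<l}(h_{i+1}-h_i)
\]
and apply~\eqref{homog} to every term but the first. Adding up the $\cL$--affine functions, we find
\[
\|Dv-D\ell\|_\rho\leq CN\rho^{5/4}+C\rho(\|Dv\|_1+N)+CN\rho\sum_{i<l}\rho_i^{1/4},
\]
and the last sum is bounded.
\end{proof}

\begin{lem}\label{initial}
Let $\cL$ be layered, $R\geq3$ and $0<\eps\leq\delta\leq1$. Let $v$ be a Lipschitz solution of $\cL v=\dv E+f$ in $K_R\times[0,1]$ with
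\[
|Dv(\cdot,0)|\leq\eps\,,\qquad|v_t|\leq\delta/\sqrt t\,,\qquad|E|+\sqrt t\,|f|\leq\delta(\delta+\one_Z)\,,
\]
where $Z$ is contained in the union of two sets of the form $\{|x-c|\leq\delta(1+|z|)\}$. Then, for all $t\in[0,1]$,
\[
\|v(\cdot,t)-v(0,0)\|_{L^2(K_1)}\leq C\eta\,,\qquad\eta=\eps+\delta^{3/2}+\delta/R\,.
\]
\end{lem}

\begin{proof}
We may assume $v(0,0)=0$, so that $|v|\leq2\delta(1+|X|)$. Let $\varphi=(e^{-|X|}-e^{-R})^+$, which satisfies $|D\varphi|\leq\varphi+e^{-R}$ on its support, and set
\[
Y(t)=\eta^2+\int\varphi^2\langle Mv,v\rangle\,dX\,.
\]
Then $Y(0)\leq C\eta^2$. Testing the equation with $\varphi^2v$ and absorbing the terms containing $Dv$, we get
\[
Y'\leq C\int|D\varphi|^2|v|^2+C\int\varphi^2|E|^2+C\|\varphi f\|_{L^2}\sqrt Y\,.
\]
The first integral is at most $CY+C\delta^2R^{n+2}e^{-2R}\leq CY$. Since $\int\varphi^2\one_Z\leq C\delta$, the second is at most $C\delta^3$, and $\|\varphi f\|_{L^2}\leq C\delta^{3/2}t^{-1/2}$. Hence $Y'\leq C(1+t^{-1/2})Y$, and we conclude by Gronwall's lemma.
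\end{proof}

\section{Local regularity}

\begin{prop}\label{improve}
There is $\delta_0=\delta_0(n,k)>0$ with the following property. Suppose that a double triod moves by mean curvature over $Q_1$, with tilt at most $\theta$ and $|A|\leq\delta$, where $\theta\leq\delta\leq\delta_0$. Then
\[
|A|(0,0)\leq C(\theta+\delta^{5/4})\,.
\]
\end{prop}

\begin{proof}
\emph{Step 1: choice of coordinates.} Let $\bar p$ be a point of the cluster over $X=0$ at time $0$, and let $d=\min_j|b_j(0,0)|$. By continuity of $A$ up to the edges we may assume $d>0$. By~\eqref{edge}, an edge has slope at most $C\theta$ and speed at most $C\delta$ as long as it lies over $K_1$. So no edge meets $Q_{\min\{d,1\}/2}$, and if $d\geq10^{-5}$ the claim follows from~\eqref{interior}.

Otherwise, after a reflection, $d=|b_2(0,0)|$ and the origin lies in $S$ or in $\Omega_2$. Let $p_0$ be the point of the second edge with $z=0$ at time $0$. If $b_2-b_1\geq10^{-2}$ at $(0,0)$, we restrict the flow to the parabolic box of radius $10^{-2}/2$ around $p_0$. The first edge does not meet this box, and we set $b_1=-\infty$. If instead $b_2-b_1<10^{-2}$ at $(0,0)$, we restrict it to the box of radius $1/2$.

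We move the origin to $p_0$ and rotate the coordinates by an angle at most $C\theta$, so that at $p_0$ the middle sheet is tangent to $\{y=0\}$ and the edge to $\{x=0,\ y=0\}$. We apply Lemma~\ref{stable} and dilate by a bounded factor, keeping the same notation. We now have a double triod over $Q_1$, with tilt at most $C\theta$ and $|A|\leq\delta$, whose finite edges lie in $\{|x|<1/10\}$, and $d\leq1/100$. We choose as $\omega_j$ the direction of $\sigma_jG_x$ at $(b_j^0,0,0)$, which changes the tilt by at most $C\theta$. By the angle condition,
\[
b_2^0=0\,,\qquad\vartheta(0,0)=0\,.
\]

\emph{Step 2: the tilt at small scales.} We claim that for $\rho\leq1/10$
\begin{gather}
\vartheta\leq C\delta\rho\ \text{ in }\Omega_2\cap Q_{2\rho}\,,\qquad|DF|\leq C\delta\rho\ \text{ in }Q_\rho\,,\label{near}\\
\vartheta\leq C\sqrt{\delta\rho}\ \text{ in }Q_\rho\,,\qquad|Z\cap Q_\rho|\leq C\sqrt{\delta\rho}\,|Q_\rho|\,.\label{far}
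\end{gather}
The ball with center $(3\rho,0)$ and radius $\rho$ lies in $\Omega_2$ for all $t\in(-4\rho^2,0]$. There $|u_\pm(\cdot,t)-u_\pm(\cdot,0)|\leq C\delta\rho^2$ and $|D^2u_\pm|\leq C\delta$. By interpolation, $|Du_\pm(\cdot,t)-Du_\pm(\cdot,0)|\leq C\delta\rho$ at its center. At each time, any point of $\overline\Omega_2\cap K_{2\rho}$ is joined to this center by a path in $\overline\Omega_2$ of length at most $C\rho$. This proves the first bound in~\eqref{near}. For the second one, we move from a point of $Q_\rho$ in the direction $e$ until we reach $\Omega_2$. We cross at most two edges, and at each of them we use~\eqref{compar}. By~\eqref{edge} we also get $|b_2|\leq C\delta\rho^2$ for $|z|<\rho$ and $-\rho^2<t\leq0$.

If $b_1^0<-2\rho$, then neither $\Omega_1$ nor $\{x\leq b_1^0\}$ meets $Q_\rho$, and~\eqref{far} follows. Suppose then that $b_1^0\geq-2\rho$. The width $\lambda(z)=b_2(z,0)-b_1(z,0)$ is positive for $|z|<1$, with $\lambda(0)\leq2\rho$ and $|D\lambda|+|D^2\lambda|\leq C\delta$. Moving from $0$ by $\tau\in(0,1)$ in the direction of $-D\lambda(0)$, we find
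\[
0<2\rho-\tau|D\lambda(0)|+C\delta\tau^2.
\]
If $\rho<\delta$ we take $\tau=\sqrt{\rho/\delta}$, and otherwise we use $|D\lambda|\leq C\delta$. In both cases
\[
|Db_1(0,0)|=|D\lambda(0)|\leq C\sqrt{\delta\rho}\,.
\]
On $\Gamma_1$ we have $D_zG=-G_x\otimes Db_1$. Also $|DF|\leq C\delta\rho$ at $(b_1^0,0,0)$, by~\eqref{compar} and the curvature bound. So~\eqref{neumann} and the choice of $\omega_1$ give $\vartheta\leq C\sqrt{\delta\rho}$ at this point. We repeat the argument used for $\Omega_2$, with the ball of center $(-4\rho,0)$, and extend this bound to $\Omega_1\cap Q_\rho$. Finally, \eqref{edge} gives $|b_1-b_1^0|\leq C\rho\sqrt{\delta\rho}$ for $|z|<\rho$ and $-\rho^2<t\leq0$. This proves~\eqref{far}.

\medskip

\emph{Step 3: conclusion.} If $(X,t)\in\Omega_j\cap Q_\rho$, then the edge point $(b_j(z,t),z,t)$ also lies in $Q_\rho$. Hence~\eqref{errF}, \eqref{errw}, \eqref{near} and~\eqref{far} give, for $F$ and $w_2$ respectively,
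\[
\|E\|_\rho+\rho\|f\|_\rho\leq C\delta\rho\,(\delta\rho)^{1/4},\qquad\|E'\|_\rho+\rho\|f'\|_\rho\leq C\delta^2\rho^2.
\]
We apply Lemma~\ref{decay} in $Q_{1/10}$, with $N=C\delta^{5/4}$ and $\rho=2d$. As $|DF|+|Dw_2|\leq C\theta$, there are an $\cL$--affine function $\ell$ and a constant matrix $P$ with
\[
\|DF-D\ell\|_{2d}+\|Dw_2-P\|_{2d}\leq Cd\,(\theta+\delta^{5/4})\,.
\]
The point $\bar p$ lies over some $\bar X$ which is within $C\theta d$ of $(\pm d,0)$. The parabolic box $Q'$ of radius $d/4$ centered at $(\bar X,0)$ lies in $S$ or in $\Omega_2$, and does not meet the hyperplanes $\{x=b_j^0\}$. So $D\ell$ is constant in $Q'$. In the case of $\Omega_2$, by~\eqref{derw} and~\eqref{near}, $DW_2$ differs from $Dw_2$ at the corresponding point by at most $C\delta^2d^2$, and this correspondence preserves the measure. Therefore the averaged $L^2$--distance in $Q'$ of $Du_\pm$ from a constant matrix is at most $Cd(\theta+\delta^{5/4})$. The estimate~\eqref{interior} in $Q'$ concludes the proof.
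\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We may assume $r=1$. Fix $t_0\in(-1/4,0)$, and on $\overline K_{3/4}\times[-3/4,t_0]$ define
\[
\varrho(X,t)=\min\bigl\{3/4-|x|,\ 3/4-|z|,\ \sqrt{t+3/4}\,\bigr\}\,.
\]
Let $N$ be the maximum of $\varrho|A|$, attained at a point where $\varrho=\bar\varrho$. It is finite, since the flow is smooth. In the parabolic box of radius $\bar\varrho/2$ at this point we have $|A|\leq2N/\bar\varrho$.

Suppose that $N>\delta=\Lambda\theta$, where $\Lambda\geq1$. We rescale to unit size the concentric box of radius $\delta\bar\varrho/(2N)$. The rescaled flow has $|A|\leq\delta$ in $Q_1$ and $|A|(0,0)=\delta/2$. Proposition~\ref{improve} gives $1/2\leq C(\Lambda^{-1}+\delta^{1/4})$, which is false if we choose first $\Lambda$ large and then $\theta_1$ small. Hence $N\leq\Lambda\theta$, independently of $t_0$.
\end{proof}

\section{Behavior up to the collision}

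In this section we prove Theorem~\ref{global}. The velocity of an edge, normal to the edge, projects onto the mean curvature vector of each of its three sheets. It is therefore bounded by $C|A|$. Extending its tangential components to the sheets by a partition of unity, we obtain parametrizations $\Phi_t:\Sigma_0\to\Sigma_t$, smooth on each sheet, with $\Phi_0=\mathrm{id}$ and $|\partial_t\Phi_t|\leq C\max_{\Sigma_t}|A|$. For $p$ in a sheet of $\Sigma_0$, let $\alpha(p,t)$ be the angle between the tangent planes at $p$ and at $\Phi_t(p)$.

\subsection{The curvature bound}

\begin{prop}\label{bootstrap}
There are $\Lambda,\eps_0,c_0>0$, depending only on $n$ and $k$, such that under the hypotheses of Theorem~\ref{global}
\begin{equation}\label{boot}
\sqrt t\,|A|<\Lambda\eps\qquad\text{and}\qquad\alpha<\Lambda\eps\qquad\text{for }t<\min\{T,c_0r^2\}\,.
\end{equation}
Moreover, in every chart of radius $r'\geq r$ and tilt $\eps$ for $\Sigma_0$, the flow is at these times a double triod over $K_{3r'/4}$ with tilt at most $C\eps$.
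\end{prop}

\begin{proof}
Put $\delta=\Lambda\eps$, with $\Lambda\geq1$. Until the end of the proof, the constants $C$ do not depend on $\Lambda$. The inequalities~\eqref{boot} hold for small $t$. Suppose that one of them first fails at a time $t_1<\min\{T,c_0r^2\}$, at a point $\Phi_{t_1}(p)$. We rescale so that $t_1=1$.

Take a chart of radius $r'\geq r$ whose core contains $p$. Up to time $1$ the points move by at most $C\delta\sqrt t$. By Lemma~\ref{stable}, the flow is a double triod over $K_{3r'/4}\times[0,1]$, with tilt at most $C\delta$ and $|A|\leq\delta/\sqrt t$. We set $R=r'/8\geq1/(8\sqrt{c_0})$, and claim that for every $\mu\in(0,1/20)$
\begin{equation}\label{tiltgain}
\vartheta\leq\theta:=C\bigl(\delta\mu+\mu^{-1-n/2}(\eps+\delta^{3/2}+\delta/R)\bigr)\qquad\text{in }K_{r'/2}\times[1/2,1]\,.
\end{equation}

Fix a point $(\bar X,\bar t)$ in this set and translate $\bar X$ to the origin. By~\eqref{edge}, $|b_j(z,t)-b_j^0|\leq C\delta(1+|z|)$. So Lemma~\ref{equations} shows that $F$ satisfies the hypotheses of Lemma~\ref{initial}, with $C\eps$ and $C\delta$ in place of $\eps$ and $\delta$. If $\bar X\in\Omega_j$ at time $\bar t$, the same is true for $w_j$, in the box of radius $R$ centered at the corresponding point $(s,z)$. Thus at time $\bar t$ these functions are within $C\eta$ of a constant in $L^2$ of a unit box, where $\eta=\eps+\delta^{3/2}+\delta/R$.

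If $|D^2v|\leq C\delta$ in a ball of radius $\mu$, then at its center
\[
|Dv|\leq C\bigl(\delta\mu+\mu^{-1-n/2}\|v-c\|_{L^2}\bigr)
\]
for every constant $c$. Moving from $\bar X$ in the direction $e$ by at most $9\mu$, we find the center of such a ball which meets no edge. Along the way $|DF|$ changes by at most $C\delta\mu$ inside the regions, and by a bounded factor at the edges, thanks to~\eqref{compar}. This bounds $|DF|(\bar X,\bar t)$ by $\theta$. For $w_j$ we argue in the same way inside $\{s>0\}$, and we use~\eqref{derw} to return to $DW_j$. This proves~\eqref{tiltgain}.

We now apply Proposition~\ref{improve}, rescaled, in the parabolic box of radius $1/2$ centered under $\Phi_1(p)$ at time $1$. Moreover, the tangent planes at $p$ and at $\Phi_1(p)$ are within $C\eps$ and $C\theta$ of the same model plane. We obtain
\[
|A|(\Phi_1(p))+\alpha(p,1)\leq C(\theta+\delta^{5/4}+\eps)\leq C\delta\Bigl(\mu+\mu^{-1-n/2}\bigl(\Lambda^{-1}+\delta^{1/4}+\sqrt{c_0}\,\bigr)\Bigr).
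\]
We choose $\mu$ small, then $\Lambda$ large and $c_0$ small, and finally $\eps_0$ small. The right--hand side is then less than $\delta$, a contradiction. The last assertion follows from~\eqref{boot} and Lemma~\ref{stable}.
\end{proof}

\subsection{Limit clusters}

\begin{proof}[Proof of Theorem~\ref{global}]
The curvature bound is contained in Proposition~\ref{bootstrap}. Suppose that $T\leq c_0r^2$, so that $|A|$ is bounded on $[T/2,T)$, and cover $\Sigma_0$ with finitely many cores. In each of these charts, $u_\pm$ and $b_j$ are Lipschitz in time, with bounded second derivatives in each region. Hence they converge uniformly as $t\to T$. The edges and the outer sheets converge in $C^1$ to limits of class $C^{1,1}$, and so does the middle sheet wherever its width has a positive limit.

The points move by at most $C\eps\sqrt T$, so no other part of the cluster enters $K_{3r'/4}\times\{|y|<7r'/2\}$. Also, $|G|\geq|x-b_j|$ in $\Omega_j$, so the outer sheets meet only along their edge. If $b_1<b_2$ at time $T$ in all the charts, the limit is therefore embedded with disjoint edges, and Theorem~\ref{known}(ii) applies.

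Otherwise $b_1=b_2$ at some point $z_0$ at time $T$. As $b_2-b_1\geq0$ is of class $C^1$, the edges are tangent there. The tangent planes of the middle sheet at the two ends of the slice $\{z=z_0\}$ differ by at most $C(b_2-b_1)\sup|A|$, which tends to zero. Its two conormals thus become opposite. Passing to the limit in the angle condition at both edges, we obtain the description of the tangent cone.
\end{proof}

\section{An open set of Type-0 singularities}

Here $k=1$ and $\omega_1=\omega_2=1$. We first compute the motion of the edges to leading order. Let $\mathcal P(s,z,t)$ be the fundamental solution of $\partial_t-\frac14\partial_s^2-\Delta_z$.

\begin{lem}\label{motion}
In the situation of Theorem~\ref{global}, suppose that $c_0r^2>2$, and take a chart of radius at least $r$ and tilt $\eps$ with $b_j$ finite. Let $\chi$ be a cut--off function equal to $1$ in $K_{r/16}$ and supported in $K_{r/8}$, with $r|D\chi|+r^2|D^2\chi|\leq C$. Then, for $0<t<\min\{T,2\}$,
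\[
\sigma_j\bigl(b_j(0,t)-b_j(0,0)\bigr)=-\frac1{\sqrt3}\int\mathcal P(\cdot,t)\,\chi\,w_j(\cdot,0)\,ds\,dz+O(\eps^2+\eps/r)\,.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{bootstrap} and Lemma~\ref{equations}, we have $|E'|+\sqrt t\,|f'|\leq C\eps^2$ and $|Dw_j|\leq C\eps$, while $|w_j|\leq C\eps r$ in $K_{r/8}$. So $\chi w_j$ solves the constant coefficient equation with right--hand side
\[
\dv(\chi E')+\chi f'+O(\eps/r)\,.
\]
We apply Duhamel's formula at $(s,z)=(0,0)$, using $\|\mathcal P(\cdot,t)\|_{L^1}=1$ and $\|D\mathcal P(\cdot,t)\|_{L^1}\leq C/\sqrt t$. The claim follows from~\eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Fix a smooth function $\psi(s,z)\geq0$, not identically zero, supported in $\{1<s<2,\ |z|<1\}$ and with $|D\psi|\leq1$. Put
\[
c_1=\frac1{\sqrt3}\int\mathcal P(s,z,1)\,\psi(|s|,z)\,ds\,dz>0\,.
\]
We shall choose $r$ large, then $\eps$ small, and finally $L$ large.

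In the $(x,y)$--plane take the flat double triod with middle segment of length $c_1\eps/2$ centered at the origin. Keep it unchanged in the disc of radius $L$. Outside this disc, join the two upper halflines by a smooth embedded arc of size comparable to $L$ and curvature at most $C/L$, and join the two lower ones by its mirror image. This is a regular theta--shaped network. We rotate it around a vertical axis at a distance comparable to $L$ and disjoint from it. The result is a regular cluster of three hypersurfaces in $\R^{n+1}$, whose common boundary consists of two concentric $(n-1)$--spheres.

For $L$ large, around every point of the middle sheet there is a chart of radius $100r$ and tilt $\eps^2$. The points outside the cores of these charts have single--sheet charts of radius $r$ and tilt $\eps^2$. In one chart around the middle sheet, we add $\pm\eps\psi(x-b_2(z),z)$ to $u_\pm$ in $\Omega_2$. This does not affect the angle condition, and defines the cluster of the statement.

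Consider a regular cluster close to it in $C^1$, and a maximal flow starting from it, which exists by Theorem~\ref{known}(i). Replacing the initial time by a small positive one, we may assume that the flow is smooth up to $t=0$. The cluster $\Sigma_0$ is $(C\eps,r)$--flat, with $C$ independent of $r$. In the chart containing the perturbation, the width at $z=0$ is $c_1\eps/2+O(\eps^2)$, and
\[
w_2(\cdot,0)=\eps\psi(|s|,z)+O\bigl(\eps^2(1+|s|+|z|)\bigr)\,,\qquad w_1(\cdot,0)=O\bigl(\eps^2(1+|s|+|z|)\bigr)\,.
\]
If $T>1$, Lemma~\ref{motion} gives
\[
b_2(0,1)-b_1(0,1)=c_1\eps/2-c_1\eps+O(\eps^2+\eps/r)\,.
\]
This is negative for $r$ large and $\eps$ small, which is impossible. Hence $T\leq1<c_0r^2$.

By Theorem~\ref{global}, the curvature is bounded on every interval $[t_0,T)$ with $t_0>0$. The convergence at time $T$ is not smooth, by maximality and Theorem~\ref{known}(iii), so the two edges touch. Finally, in a chart far from the perturbation both $w_j(\cdot,0)$ are $O(\eps^2(1+|s|+|z|))$. There Lemma~\ref{motion} shows that the width at $z=0$ stays above $c_1\eps/4$ up to time $T$. Thus the edges do not coincide in the limit.
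\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem{BR} L.~Bronsard and F.~Reitich, \emph{On three-phase boundary motion and the singular limit of a vector-valued Ginzburg--Landau equation}, Arch. Rational Mech. Anal. \textbf{124} (1993), 355--379.

\bibitem{CKV} M.~Chipot, D.~Kinderlehrer and G.~Vergara Caffarelli, \emph{Smoothness of linear laminates}, Arch. Rational Mech. Anal. \textbf{96} (1986), 81--96.

\bibitem{DGK} D.~Depner, H.~Garcke and Y.~Kohsaka, \emph{Mean curvature flow with triple junctions in higher space dimensions}, Arch. Ration. Mech. Anal. \textbf{211} (2014), 301--334.

\bibitem{DX} H.~Dong and L.~Xu, \emph{Gradient estimates for divergence form parabolic systems from composite materials}, Calc. Var. Partial Differential Equations \textbf{60} (2021).

\bibitem{Fr} A.~Freire, \emph{Mean curvature motion of triple junctions of graphs in two dimensions}, Comm. Partial Differential Equations \textbf{35} (2010), 302--327.

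\bibitem{GMP} M.~G\"o\ss wein, J.~Menzel and A.~Pluda, \emph{Existence and uniqueness of the motion by curvature of regular networks}, Interfaces Free Bound. \textbf{25} (2023), 109--154.

\bibitem{INS} T.~Ilmanen, A.~Neves and F.~Schulze, \emph{On short time existence for the planar network flow}, J. Differential Geom. \textbf{111} (2019), 39--89.

\bibitem{KT} L.~Kim and Y.~Tonegawa, \emph{On the mean curvature flow of grain boundaries}, Ann. Inst. Fourier \textbf{67} (2017), 43--142.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, American Mathematical Society, 1968.

\bibitem{LN} Y.~Y. Li and L.~Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LV} Y.~Y. Li and M.~Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. \textbf{153} (2000), 91--151.

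\bibitem{MNP} C.~Mantegazza, M.~Novaga and A.~Pluda, \emph{Type-0 singularities in the network flow -- Evolution of trees}, arXiv:2207.03879.

\bibitem{MNPS} C.~Mantegazza, M.~Novaga, A.~Pluda and F.~Schulze, \emph{Evolution of networks with multiple junctions}, arXiv:1611.08254.

\bibitem{SW} F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305.

\bibitem{ST} S.~Stuvard and Y.~Tonegawa, \emph{The epsilon-regularity theorem for Brakke flows near triple junctions}, preprint, 2025.

\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\bibitem{Wh} B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
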